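\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem*{QA}{Quasi-Additivity Law}
\newtheorem*{ME}{Main Estimate}
\newtheorem*{CL}{Covering Lemma}
\numberwithin{equation}{section}

\newcommand{\WW}{\mathcal W}
\newcommand{\di}{\partial}
\newcommand{\sm}{\smallsetminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\Top}{Top}
\DeclareMathOperator{\Comp}{Comp}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\md}{mod}

\begin{document}

\title[Quasi-Additivity Law]{A short proof of the Quasi-Additivity Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Quasi-Additivity Law of Kahn and Lyubich relates three extremal widths
attached to a family of disjoint ``archipelagos'' on a bordered Riemann surface.
We give a short proof of it, in full generality and with the same constant.
The proof compares harmonic foliations two at a time over arcs of the boundary,
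and needs no homotopy classification of curves. The resulting degeneration
threshold is polynomial in the topological complexity.
\end{abstract}

\maketitle

\section{Introduction}

Many {\it a priori} bounds in holomorphic dynamics are proved by asking what
would happen if a dynamically defined annulus became very thin. Two basic tools
for this near degenerate regime are the Quasi-Additivity Law of Kahn and Lyubich
\cite{KL} and its consequence, the Covering Lemma. They are used, for instance,
to prove local connectivity of Julia sets \cite{KL2} and bounds for infinitely
renormalizable quadratic polynomials \cite{K}. This note gives a short proof of
the law. We first recall the setting.

Let $S$ be a connected compact Riemann surface with non-empty boundary. Write
$\WW(\Gamma)$ for the extremal width of a curve family $\Gamma$ (see the
Appendix), and $\WW(S,A)$ for the width of the family joining $\di S$ to a
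compact set $A\subset\inter S$. An {\it archipelago} is a non-empty compact
subsurface of $\inter S$ with smooth boundary. It may be disconnected, and its
components, the {\it islands}, may have any topology. The {\it topological
complexity} of a family of pairwise disjoint archipelagos $A_1,\dots,A_N$ is
$$
   \Top=-\chi(S)+\sum_j\#\Comp\di A_j .
$$
We put $T=\Top+1$ throughout. The law concerns the three moduli
$$
  X=\WW\Big(S,\bigcup_j A_j\Big),\qquad
  Y=\sum_j\WW(S,A_j),\qquad
  Z=\sum_j Z_j,
$$
where $Z_j$ is the width of the family of curves in $S\sm\bigcup_k A_k$ that
join $\di S\cup\bigcup_{k\ne j}A_k$ to $A_j$. Comparison of the curve families
gives $Y\le NX$ and $Y\le Z$.

\begin{QA}
There is a $K$ depending only on $\Top$ such that
$$
    Y\ge K\ \Longrightarrow\ Y^2\le 2XZ .
$$
One can take $K=72\,T^5$. More generally, for every $\eps>0$,
$$
    Y\ge 36\,T^5/\eps\ \Longrightarrow\ Y^2\le\tfrac43(1+\eps)XZ .
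$$
\end{QA}

Thus every constant greater than $4/3$ is allowed, as in \cite{KL}. The
threshold produced there exceeds $N!\,(108\Top^3)^{N+1}$. We deduce the law from
an inequality that requires no degeneration at all.

\begin{ME}
Let $X'=X+36N^2T^2$. Then
$$
    Y\le X'+\sqrt{X'(Z-Y)} .
$$
\end{ME}

\noindent{\bf A model case.}
The following variant of an example in \cite{KL} shows the mechanism. Let $S$ be
a round disk and let the $A_j$ be circles concentric with it (very thin annular
islands), numbered from the outside in. Let $a_j=\WW(S,A_j)$, and for $j\ge2$
let $z_j$ be the width of the annulus between $A_{j-1}$ and $A_j$. Moduli of
concentric annuli add, so $1/a_j=1/a_{j-1}+1/z_j$, or equivalently
$$
    a_j^2=(a_{j-1}-a_j)(z_j-a_j).
$$
The first factors on the right sum to at most $a_1=X$, and the second ones to at
most $Z-Y$. The Cauchy--Schwarz inequality gives $Y-X\le\sqrt{X(Z-Y)}$. We will
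cut $\di S$ into boundedly many arcs, over each of which a general configuration
obeys the same recursion, as an inequality and with a bounded error.

\medskip\noindent{\bf Earlier work.}
To our knowledge, the only previous proof of the law is that of \cite[\S2]{KL}.
It sorts the leaves of the harmonic foliations by a homotopy invariant called the
route, counts the routes, attaches a sequence of rectangles to each route, and
determines how the rectangles of different routes can overlap. This analysis
makes up most of that proof, and none of it is needed here. We do keep several
ideas of Kahn and Lyubich: the harmonic foliations, buffers (in the square form
used in \cite{K,KL3}), the use of the Series Law, and the closing Cauchy--Schwarz
argument, which they credit to N.~Selinger. We also use R\'edei's observation
\cite{R} that a tournament has a Hamiltonian path. The new steps are the
localization to arcs of $\di S$ and the pairwise comparison over each arc.

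Recently Drach \cite{D} proved the Covering Lemma by a hyperbolic area method.
His version has the constant $32$ in place of $2$, has a polynomial threshold,
and extends to maps of infinite degree. He suggests that the method may also
reach the Quasi-Additivity Law, but leaves this open. Our argument does not use
hyperbolic geometry.

\medskip
The law is proved in \S\ref{sec:QA}, using only classical properties of harmonic
functions and the facts about extremal width listed in the Appendix. For
completeness, \S\ref{sec:CL} recalls how the Covering Lemma follows.

\section{Quasi-Additivity Law}\label{sec:QA}

\subsection{Outline of the proof}
Each $A_j$ is joined to $\di S$ by the gradient lines of its harmonic measure,
and $Y$ is the total width of these $N$ foliations. The fluxes of the foliations
through $\di S$ are controlled by $X$, and the final segments of their leaves are
controlled by $Z$. We cut $\di S$ into boundedly many arcs so that, over each
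arc, every foliation of width greater than $2$ has a buffer on both sides, and
all its leaves meet the same archipelagos. Of any two such foliations, one must
pass through the archipelago of the other. Hence they can be arranged in a chain,
and the Series Law along this chain gives the recursion of the model case.

\subsection{Harmonic foliations}\label{sec:fol}
Since $\chi(S)\le 2-\#\Comp\di S$, we have
$$
   T\ \ge\ \#\Comp\di S+\sum_j\#\Comp\di A_j-1 .
$$
So $T$ bounds the number of components of $\di S$, the total number of islands,
and $N$.

Let $u_j$ be the continuous function on $S$ that equals $0$ on $\di S$, equals
$1$ on $A_j$, and is harmonic elsewhere. Its {\it flux} is the measure
$\mu_j=(\di u_j/\di n)\,ds$ on $\di S$, where $n$ is the inward normal. Define
$u$ and $\mu$ in the same way for $\bigcup A_k$. By the Maximum Principle
$u_j\le u$, and both functions vanish on $\di S$. Together with \eqref{eq:flux}
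from the Appendix, this gives
\begin{equation}\label{eq:mu}
   \mu_j\le\mu,\qquad \mu(\di S)=X,\qquad \sum_j\mu_j(\di S)=Y .
\end{equation}

Let $S_j$ be the union of the components of $S\sm\inter A_j$ that meet $\di S$.
Each of them also meets $A_j$. Hence $0<u_j<1$ in the interior of $S_j$, and by
Hopf's boundary point lemma the gradient of $u_j|S_j$ is non-zero and normal to
the boundary along $\di S_j$. By the Poincar\'e--Hopf formula, $u_j|S_j$ has
$-\chi(S_j)$ critical points, counted with multiplicity. The closure of
$S\sm S_j$ has at most $\#\Comp\di A_j$ components, each with $\chi\le1$, so
$-\chi(S_j)\le\Top$.

A critical point of multiplicity $k$ receives $k+1\le2k$ gradient lines.
Therefore the gradient line starting at $x\in\di S$ reaches $A_j$ for all but at
most $2T$ points $x$. We call it the {\it $j$-leaf over $x$}. Let $\Sigma_j$
consist of the exceptional points and one point on each component of $\di S$.
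Then $\#\Sigma_j\le3T$, and $\di S\sm\Sigma_j$ is a union of $\#\Sigma_j$ open
arcs.

The $j$-leaves over any arc $I\subset\di S\sm\Sigma_j$ sweep out an embedded
rectangle $R_j(I)$, with base $I$ and with roof on $\di A_j$. The function $u_j$
and its conjugate identify it conformally with a Euclidean rectangle of width
$\mu_j(I)$ and height $1$. In these {\it flat coordinates} the leaves are the
vertical segments and $u_j$ is the height. In particular, the family of
$j$-leaves over $I$ has extremal width $\mu_j(I)$.

\subsection{Cutting the boundary}

\begin{lem}\label{lem:cells}
One can cut $\di S$ at finitely many points, including those of all the
$\Sigma_j$, into at most $18NT^2$ open arcs with the following property. If $J$
is one of these arcs and $\mu_j(J)>2$, then $J$ can be prolonged by
$\mu_j$-length $1$ at each end to an open arc $J'\subset\di S\sm\Sigma_j$, and
all the $j$-leaves over $J'$ meet the same archipelagos.
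\end{lem}

\begin{proof}
Fix $j$, a component $I$ of $\di S\sm\Sigma_j$, and an island
$B\not\subset A_j$. Let $E$ be the set of $x\in I$ whose $j$-leaf meets $B$. We
claim that $E$ or $I\sm E$ is an interval (possibly empty or a point).

If $B\subset R_j(I)$, then $E$ is the projection of the connected set $B$ to the
base, so it is an interval. Otherwise, take $x,y\in I\sm E$. The island $B$
misses all four sides of the rectangle $R_j([x,y])$. Being connected and not
contained in this rectangle, it misses the whole rectangle. So
$[x,y]\subset I\sm E$, which proves the claim.

Thus two cuts in $I$ suffice to separate $E$ from $I\sm E$. Making them for every
$I$ and $B$, we divide $\di S$ into at most $3T(1+2(T-1))\le6T^2$ open arcs, over
each of which all the $j$-leaves meet the same archipelagos. From each of these
arcs of $\mu_j$-length greater than $2$, cut off two end pieces of
$\mu_j$-length $1$. This makes at most $18T^2$ cuts for the index $j$, counting
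$\Sigma_j$.

Now make the cuts for all $j$ at once. A resulting arc with $\mu_j(J)>2$ must lie
between two end pieces for the index $j$, and these leave room for $J'$.
\end{proof}

We call the arcs of Lemma \ref{lem:cells} {\it cells}. The {\it tail} of a
$j$-leaf is the open segment of the leaf that follows its last point on
$\di S\cup\bigcup_{k\ne j}A_k$. For a cell $J$, put
$$
   a_j(J)=\mu_j(J),\qquad
   z_j(J)=\WW\{\text{tails of the $j$-leaves over $J$}\}.
$$
Each leaf contains its tail, so $a_j(J)\le z_j(J)$. For a fixed $j$, the tails
belong to the family that defines $Z_j$, and tails over different cells lie in
disjoint rectangles. So $\sum_J z_j(J)\le Z_j$ by the Parallel Law. With
\eqref{eq:mu}, we obtain
\begin{equation}\label{eq:sums}
   \sum_{J,\,j}a_j(J)=Y,\qquad \sum_{J,\,j}\big(z_j(J)-a_j(J)\big)\le Z-Y,
\end{equation}
and all the terms of the second sum are non-negative.

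\subsection{Buffers and the comparison of two foliations}
Fix a cell $J$ and drop it from the notation. Call an index $j$ {\it wide} if
$a_j>2$. For distinct wide indices, write $i\to j$ if the $j$-leaves over $J$
meet $A_i$. By Lemma \ref{lem:cells}, either all of these leaves meet $A_i$ or
none does.

\begin{lem}\label{lem:pair}
Let $i$ and $j$ be distinct wide indices.
\begin{itemize}
\item[(i)] At least one of the relations $i\to j$ and $j\to i$ holds.
\item[(ii)] If $i\to j$, then $a_i+2-a_j\ge0$ and
$$
     a_j^2\le(a_i+2-a_j)(z_j-a_j).
$$
\end{itemize}
\end{lem}

\begin{proof}
Let $J'$ be the prolongation of $J$ for the index $i$, and let $R$ be the
rectangle $R_i(J')$ without its roof. It is a relatively open subset of $S$,
disjoint from $A_i$. In flat coordinates,
$$
   R=(-1,\,a_i+1)\times[0,1),\qquad J=(0,a_i)\times\{0\}.
$$
The unit squares at the two ends of $R$ are its {\it buffers}. We measure length
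and area in $R$ with the flat metric.

Let $\gamma$ be a compact path in $S$ that starts on $J$ and ends outside $R$.
Before it first leaves $R$, it comes arbitrarily close to the roof or to a
vertical side. Hence:
\begin{itemize}
\item[(a)] $\gamma$ has length at least $1$ in $R$.
\end{itemize}
If $\gamma$ misses $A_i$, then it lies in $S_i\sm A_i$, so $\max_\gamma u_i<1$
and $\gamma$ cannot approach the roof. Hence:
\begin{itemize}
\item[(b)] if $\gamma$ misses $A_i$, it has length at least $1$ in the buffers.
\end{itemize}

(i) Suppose that both relations fail. Since $j\not\to i$, the $i$-leaves over $J$
miss $A_j$. By Lemma \ref{lem:cells} so do those over $J'$, and thus
$R\cap A_j=\emptyset$. So every $j$-leaf over $J$ ends outside $R$. Since
$i\not\to j$, each of them misses $A_i$, and (b) applies. The buffers have area
$2$, so these leaves form a family of width $a_j\le2$. This contradicts the
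assumption that $j$ is wide.

(ii) Let the {\it head} of a $j$-leaf over $J$ be its open segment preceding its
first point on $A_i$. By (a), every head has length at least $1$ in $R$, so the
family of heads has width at most $a_i+2$, the area of $R$. The heads and the
tails fill two disjoint open subsets of $R_j(J)$, and every $j$-leaf over $J$
contains one of each. By the Series Law,
$$
    \frac1{a_j}\ \ge\ \frac1{a_i+2}+\frac1{z_j}.
$$
Thus $a_i+2\ge a_j$, and clearing denominators gives the stated inequality.
\end{proof}

\subsection{Completion of the proof}
For each cell $J$, the wide indices (if there are any) can be listed, each
exactly once, in a chain
$$
    j_1\to j_2\to\dots\to j_r .
$$
This is R\'edei's argument. Insert the indices one at a time, putting a new index
$j$ just before the first $i$ in the chain with $j\to i$, or at the end if there
is no such $i$. By Lemma \ref{lem:pair}(i), the result is again a chain.

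Call the indices $j_2,\dots,j_r$ {\it screened} over $J$, and put
$$
    d_{j_k}=a_{j_{k-1}}+2-a_{j_k},\qquad k=2,\dots,r.
$$
By Lemma \ref{lem:pair}(ii), $d_j\ge0$ and $a_j^2\le d_j(z_j-a_j)$ for every
screened $j$. The sum of the $d_j$ telescopes, and $a_{j_1}\le\mu(J)$ by
\eqref{eq:mu}. An unscreened index either is $j_1$ or has $a_j\le2$. Therefore
$$
   \sum_{j\ \text{screened}}d_j\le\mu(J)+2N,\qquad
   \sum_{j\ \text{unscreened}}a_j\le\mu(J)+2N .
$$
Summed over all cells, each right-hand side gives at most
$X+2N\cdot18NT^2=X'$. Let $\sum'$ denote summation over the pairs $(J,j)$ with
$j$ screened over $J$. By \eqref{eq:sums} and the Cauchy--Schwarz inequality,
$$
   Y-X'\ \le\ {\sum}'a_j
   \ \le\ \Big({\sum}'d_j\Big)^{1/2}\Big({\sum}'(z_j-a_j)\Big)^{1/2}
   \ \le\ \sqrt{X'(Z-Y)} .
$$
This is the Main Estimate.

It implies that $Y^2\le\frac43X'Z$. Indeed, if $Y\le X'$, this follows from
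$Y\le Z$. If $Y>X'$, then squaring gives
$$
    X'Z\ \ge\ X'Y+(Y-X')^2\ =\ \tfrac34Y^2+\big(X'-\tfrac12Y\big)^2 .
$$
Finally, if $Y\ge36T^5/\eps$, then $X\ge Y/N\ge36N^2T^2/\eps$, because $N\le T$.
So $X'\le(1+\eps)X$ and $Y^2\le\frac43(1+\eps)XZ$. The choice $\eps=1/2$ gives
the constant $2$. The Quasi-Additivity Law is proved. \qed

\subsection{Variations}\label{sec:var}

\subsubsection{Punctures and rough archipelagos}
Puncturing $S$ at finitely many points changes none of the widths, so the law
holds on punctured surfaces too. Next, let the $A_j$ be disjoint compact sets of
the form $\bigcap_nA_j^n$, where $\{A_j^n\}_j$ is a decreasing sequence of
families of archipelagos of complexity at most $T-1$. In the Dirichlet Principle
(see the Appendix), a function that is admissible for the limit sets is
admissible for all large $n$. Together with monotonicity, this shows that the
three moduli converge. So the Main Estimate, and with it the law, holds for the
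sets $A_j$.

\subsubsection{Separation}
If $Z\le\xi Y$ and $Y\ge72\,T^5$, then dividing the law by $Y$ gives
$Y\le2\xi X$.

\section{Covering Lemma}\label{sec:CL}

Both the statement and the argument of this section are due to Kahn and Lyubich,
who treat a more general Quasi-Invariance Law in \cite[\S3]{KL}. For Jordan disks
$B\Subset V$, let $\md(V,B)=\WW(V,B)^{-1}$ be the modulus of the annulus
$V\sm\bar B$.

\begin{CL}
Let $\La\Subset\La'\subset U$ and $B\Subset B'\subset V$ be Jordan disks. Let
$f:U\to V$ be a holomorphic branched covering of degree $D$ that restricts to
branched coverings $\La'\to B'$, of degree $d$, and $\La\to B$. There is an
$\eps(D)>0$ such that $\md(U,\La)<\eps(D)$ implies
$$
    \md(V,B)\,\md(B',B)\le2d^2\md(U,\La)^2 .
$$
If in addition $\md(B',B)>\eta\md(U,\La)$ for some $\eta>0$, then
$\md(V,B)<2\eta^{-1}d^2\md(U,\La)$.
\end{CL}

\begin{proof}
We may assume that $U$ and $V$ are the unit disk. The kernel of the monodromy of
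$f$ defines a Galois branched covering $g=f\circ h:S\to\bar V$ of degree
$q\le D!$, branched only over the critical values of $f$. Let $A_1',\dots,A_N'$
be the components of $g^{-1}(B')$, and let $A_k=A_k'\cap g^{-1}(\bar B)$. The
deck group permutes them transitively. Number them so that $h$ maps $A_1'$ onto
$\La'$, say with degree $m$. Then $q=Nmd$.

Since $f$ has at most $D-1$ critical values, $-\chi(S)\le q(D-2)$. Approximate
$\bar B$ from outside by smooth disks whose boundaries avoid the critical values.
The preimage of such a disk has at most $q$ boundary curves. So by
\S\ref{sec:var} the law applies to the $A_k$, with $T=D\cdot D!$.

Pulling back the extremal metrics of the annuli $V\sm\bar B$ and $B'\sm\bar B$
gives
$$
   X\le q\,\WW(V,B),\qquad Z\le q\,\WW(B',B).
$$
Cut the annulus $U\sm\bar\La$ along finitely many vertical segments into open
rectangles free of critical values of $h$. In each rectangle, a thin strip along
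$\di\La$ lies in $\La'$ and has $m$ lifts to $A_1'$. So each rectangle has $m$
lifts joining $\di S$ to $A_1$, and all these lifts are disjoint. By the Parallel
Law and symmetry,
$$
    Y=N\,\WW(S,A_1)\ \ge\ Nm\,\WW(U,\La)=\frac qd\,\WW(U,\La).
$$
If $\WW(U,\La)\ge72\,T^5$, then $Y\ge72\,T^5$, and $Y^2\le2XZ$ gives the result.
\end{proof}

\section{Appendix: Extremal width}

The following facts are classical; see \cite[Chapter 4]{A}.

\subsection{Definition}
The {\it extremal width} $\WW(\Gamma)$ of a curve family $\Gamma$ is the infimum
of the areas of the Borel conformal metrics in which every curve of $\Gamma$ has
length at least $1$. It is a conformal invariant, and it does not matter whether
the curves include their endpoints. The vertical segments of a Euclidean
rectangle of width $a$ and height $1$ form a family of width $a$. If every curve
of $\Gamma$ contains a curve of $\Gamma'$, then $\WW(\Gamma)\le\WW(\Gamma')$.

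\subsection{Series and Parallel Laws}
Let $\Gamma_1,\dots,\Gamma_n$ be curve families lying in pairwise disjoint Borel
sets.

\smallskip\noindent{\it Series Law.} If every curve of $\Gamma$ contains a curve
of each $\Gamma_k$, then $\WW(\Gamma)^{-1}\ge\sum_k\WW(\Gamma_k)^{-1}$.

\smallskip\noindent{\it Parallel Law.} If $\Gamma_k\subset\Gamma$ for all $k$,
then $\WW(\Gamma)\ge\sum_k\WW(\Gamma_k)$.

\subsection{Dirichlet integral and flux}
Let $A\subset S$ be an archipelago, and let $u$ be the continuous function that
equals $0$ on $\di S$, equals $1$ on $A$, and is harmonic elsewhere. Then
\begin{equation}\label{eq:flux}
    \WW(S,A)=\int_S|\nabla u|^2=\int_{\di S}\frac{\di u}{\di n}\,ds ,
\end{equation}
the second equality being Green's formula.

In \S\ref{sec:var} we also use the {\it Dirichlet Principle}. Let
$E_0\supset\di S$ and $E_1$ be disjoint compact subsets of $S$ with finitely many
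components. Then the width of the family of curves joining them is the infimum of
$\int_S|\nabla v|^2$ over smooth functions $v$ equal to $0$ near $E_0$ and to $1$
near $E_1$.

\end{document}
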